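\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RRT}{\mathrm{RRT}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\title{The repetition threshold for rich words is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite word is rich if its number of distinct nonempty palindromic factors equals its length. Vesti asked for the least critical exponent $\RRT(k)$ of an infinite rich word on $k$ letters. The answer is known for $k\leq 4$, by a computer-assisted structure theorem in each case. We prove a structure theorem that holds for every alphabet and every bound on the exponents. We deduce that every infinite rich word can be replaced by a primitive morphic rich word at an arbitrarily small cost in critical exponent, and that a single algorithm computes $\RRT(k)$ to any precision for every $k$. The proof does not rely on computer calculations.
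\end{abstract}

\section{Introduction}

Write $w^R$ for the reversal of a word $w$, and call $w$ a \emph{palindrome} if $w=w^R$. Droubay, Justin, and Pirillo~\cite{DJP01} showed that the number of distinct nonempty palindromic factors of $w$ never exceeds $|w|$. The words attaining this bound are called \emph{rich}~\cite{GJWZ09}, as are the infinite words whose finite factors all attain it.

A word $G$ has \emph{period} $p$ if any two of its letters at distance $p$ agree. The \emph{critical exponent} $E(w)$ is the supremum of $|G|/p$ over all factors $G$ of $w$ and all periods $p$ of $G$. Following Dejean's work on unrestricted words~\cite{Dej72}, Vesti~\cite{V17} asked for the \emph{repetition threshold}
\[
\RRT(k)=\inf\{E(w): w \text{ is an infinite rich word over } \Sigma_k=\{0,1,\dots,k-1\}\}.
\]

Pelantov\'a and Starosta~\cite{PS13} proved that $\RRT(k)\geq 2$. Currie, Mol, and Rampersad~\cite{CMR20} proved that $\RRT(2)=2+\sqrt2/2$, matching a construction of Baranwal and Shallit~\cite{BS19}. Currie, Mol, and Peltom\"aki~\cite{CMP25} then found $\RRT(3)\approx 2.2588$, and Dvo\v{r}\'akov\'a, Mol, and Pelantov\'a~\cite{DMP26} recently found $\RRT(4)\approx 2.1197$. Dvo\v{r}\'akov\'a and Pelantov\'a~\cite{DP26} showed that $\RRT(k)\to2$ and conjectured a formula for all $k$, which we do not use.

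Each of the three exact results starts from a well-chosen morphic word for that alphabet. Backtracking always gives lower bounds converging to $\RRT(k)$, but to our knowledge nothing has guaranteed that morphic words, or any other finitely described words, come close to the threshold. The difficulty is that richness is a global condition, satisfied by only subexponentially many words~\cite{Ruk17}, so the pieces of a long rich word cannot be freely rearranged. We show that every sufficiently long rich word of bounded exponent nevertheless leads to one of two finite configurations, and that each configuration generates an infinite rich word.

We fix the following notation. Let $k\geq2$, $\alpha\geq 2$, and $0<\eps\leq 1/10$. Let $\mathcal F$ be a finite set of words closed under reversal, and let $m_0\geq 8$ be an integer bounding their lengths. Let
\[
L=\{U\in\Sigma_k^*: U \text{ is rich, } E(U)\leq\alpha, \text{ and no factor of $U$ is in } \mathcal F\}.
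\]
Let $d$ be the least integer with $2^d\geq144/\eps$. An occurrence of $v^\pm$ means an occurrence of $v$ or of $v^R$. We write $\lcp(x,y)$ for the length of the longest common prefix of $x$ and $y$, and $N(U,m)$ for the number of distinct factors of $U$ of length $m$.

A \emph{complete return} to $Q$ is a word containing $Q$ exactly twice, as a prefix and as a suffix. A \emph{return system} consists of a nonempty palindrome $Q$ and finitely many distinct rich palindromes $X_a$, $a\in A$, that are complete returns to $Q$. It defines a morphism $\psi$ by $\psi(a)Q=X_a$, and we put $\Psi(y)=\psi(y)Q$. (Thus $\psi$ is of class $P_{\rm ret}$~\cite{BPS11}.) As in~\cite{DMP26}, the system is \emph{compatible} if every palindrome occurring in both $X_a$ and $X_b$ occurs in their longest common prefix. A \emph{cluster} is a nonempty set of the form $\{a: r \text{ is a prefix of } X_a\}$ with $|r|>|Q|$. The system is \emph{ordered} if $A$ is linearly ordered and each cluster is a singleton or an upper interval of $A$.

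The first configuration is a supply of palindromes that can be glued together in new ways. A \emph{fan} consists of a word $v\neq v^R$ with $|v|\geq m_0$, a palindrome $P$ beginning with $v^R$, and palindromes $Y_0,\dots,Y_{2d}$ beginning with $v$. Each of these palindromes must contain exactly two occurrences of $v^\pm$. Writing $\circ$ for concatenation in which the shared $v$ or $v^R$ is written only once, we also require the following.
\begin{itemize}
\item[(F1)] The words $X_a=P\circ Y_a\circ P$ have no factor in $\mathcal F$, and with $Q=P$ they form a compatible ordered return system.
\item[(F2)] For all $a\neq b$, we have $\lcp(Y_a,Y_b)\leq(\frac12+\eps)|Y_a|$.
\item[(F3)] For all $a\neq b$, the word $W_{ab}$ obtained by deleting the first and last letters of $Y_a\circ P\circ Y_b$ satisfies $E(W_{ab})\leq\max(\alpha,2+\eps)$.
\end{itemize}

The second configuration is a pattern that repeats at two very different scales. Let $K$ be a positive integer. A word $U\in L$ is \emph{$K$-regular for} a palindrome $Q$ if $|Q|\geq m_0$, the word $Q$ occurs at least twice in $U$, and every factor of $U$ of length $K|Q|$ contains $Q$. The complete returns to $Q$ in $U$ then form a compatible return system (Lemma~\ref{compat}). The part of $U$ from the first $Q$ to the last equals $\Psi(u)$ for a unique word $u$, the \emph{derived word}~\cite{Dur98}. Put $M=\lceil100\alpha^3K/\eps\rceil$ and $\eta=\eps/(8\alpha^2K)$. A \emph{matched pair} consists of words $U$ and $U'$, $K$-regular for $Q$ and $Q'$ with the same $K$, whose return systems are indexed by one alphabet $A$ so that the following hold.
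\begin{itemize}
\item[(M1)] The two systems have the same clusters.
\item[(M2)] The derived words $u$ and $u'$ have the same factors of length at most $M$.
\item[(M3)] The ratios $|\psi'(a)|/|\psi(a)|$, $a\in A$, are within a factor $1+\eta$ of one another.
\item[(M4)] $|Q'|\geq 2MK|Q|$, and every factor of $U'$ of length at most $2MK|Q|$ is a factor of $U$.
\end{itemize}

Our structure theorem is the following.

\begin{theorem}\label{structure}
If $L$ is infinite, then there is a fan or a matched pair.
\end{theorem}

We then construct an infinite word from each configuration. Call a word \emph{primitive morphic} if it is the image, under a nonerasing morphism, of a fixed point of a primitive morphism.

\begin{theorem}\label{morphic}
Let $w\in\Sigma_k^\omega$ be rich with $E(w)<\infty$, let $\delta>0$, and let $n\geq1$. There is a primitive morphic rich word $z\in\Sigma_k^\omega$ with $E(z)\leq E(w)+\delta$ such that every factor of $z$ of length $n$, or its reversal, is a factor of $w$.
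\end{theorem}

\begin{theorem}\label{threshold}
For every $k\geq 2$, the number $\RRT(k)$ is the infimum of the critical exponents of primitive morphic rich words over $\Sigma_k$. There is an algorithm that, given $k$ and a rational $\delta>0$, outputs an interval of length at most $\delta$ containing $\RRT(k)$.
\end{theorem}

Theorem~\ref{structure} is less explicit than the structure theorems of~\cite{CMR20,CMP25,DMP26}, and it does not give a closed formula for $\RRT(k)$. In exchange, it holds for all $k$ and all $\alpha$. Our treatment of matched pairs is modelled on the closing lemmas of hyperbolic dynamics. Our treatment of fans uses morphisms of Dvo\v{r}\'akov\'a, Klouda, and Pelantov\'a~\cite{DKP24}, along with the idea from~\cite{DP26} of removing short repetitions from their fixed points by giving the letters images of geometrically growing lengths.

\section{A structure theorem}

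This section is devoted to Theorem~\ref{structure}. Here \emph{bounded} means bounded in terms of $k,\alpha,\eps,m_0$ and the parameters quantified first in the statement at hand. We use the criterion of~\cite{DJP01}: a word is rich if and only if each of its nonempty prefixes has a palindromic suffix that occurs only once in that prefix. This suffix is necessarily the longest palindromic suffix. Factors and reversals of rich words are rich, so $L$ is closed under both operations.

\begin{observation}\label{obs}
Let $W$ be a word.
\begin{enumerate}
\item[(a)] Two occurrences of a word $f$ in $W$ start at least $|f|/E(W)$ apart.
\item[(b)] Distinct centres of palindromic factors of length at least $m$ are at least $m/(2E(W))$ apart.
\item[(c)] If a factor $G$ has period $p$ and contains an occurrence of $f$, then either $f$ occurs again $p$ places to the right, or $G$ ends fewer than $p$ letters after $f$. The same holds on the left.
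\end{enumerate}
\end{observation}

Part (b) holds because two reflections with centres at distance $j$ compose to a translation by $2j$. The next lemma is a form of known facts on returns and Rauzy graphs in rich words~\cite{GJWZ09,BDGZ09}.

Let $Z$ be a set of nonempty words, none of which is a factor of another or of the reversal of another. Listing the occurrences in $U$ of the words $z^\pm$, $z\in Z$, from left to right gives a walk on $Z$. A \emph{link} from $z$ to $z'\neq z$ is the factor of $U$ spanned by the two occurrences in a step from $z$ to $z'$.

\begin{lemma}\label{links}
Let $U$ be rich.
\begin{enumerate}
\item[(a)] A factor spanned by two consecutive occurrences of $z^\pm$ is a palindrome.
\item[(b)] The graph traced by the walk on $Z$, ignoring loops, is a tree. All links from $z$ to $z'$ are equal, and the links from $z'$ to $z$ are their reversals.
\end{enumerate}
\end{lemma}

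\begin{proof}
(a) The longest palindromic suffix of such a factor occurs in it only once, so it is longer than $z$. It therefore begins with an occurrence of $z^\pm$, which must be the initial one.

(b) By (a), when the walk returns to a vertex, it does so along the edge by which it last left, and the two links are reversals of each other. So every new edge leads to a new vertex, and the graph is a tree. In a tree, each traversal of an edge after the first is such a return.
\end{proof}

\begin{lemma}\label{separate}
Let $v\neq v^R$, and let $xv$ and $vy$ be factors of a rich word, each having only one occurrence of $v^\pm$. If $f$ does not contain $v^\pm$, and $f^\pm$ occurs in both $xv$ and $vy$, then $f^\pm$ occurs in $v$. Moreover, $xvy$ is rich.
\end{lemma}

\begin{proof}
Suppose that $f^\pm$ does not occur in $v$, and take $Z=\{v,f\}$. A link from $f$ to $v$ ends with $v$, and a link from $v$ to $f$ begins with $v$. These are reversals of each other, contradicting $v\neq v^R$.

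No palindrome in $xv$ or $vy$ contains $v^\pm$, so the palindromes common to these two words are those of $v$. Together they therefore contain $|xv|+|vy|-|v|=|xvy|$ distinct nonempty palindromes.
\end{proof}

The following is the Compatibility Lemma of~\cite{DMP26}, which we need for finite words.

\begin{lemma}\label{compat}
The complete returns to a nonempty palindrome $Q$ in a rich word form a compatible return system.
\end{lemma}

\begin{proof}
They are palindromes by Lemma~\ref{links}(a). Let $s$ be a palindrome that occurs in two distinct returns but not in $Q$. Then $s$ does not contain $Q$, since otherwise it would equal both returns. So both returns begin with the link from $Q$ to $s$.
\end{proof}

We also need to know that low complexity at one scale limits the branching at nearby scales.

\begin{lemma}\label{growth}
Let $\beta>0$, and let $R$ be a positive integer. Suppose that $U\in L$, $m\geq 8$, $N(U,m)\leq\beta m$, and $|f|\geq m/4$. Then any set of factors of $U$ of length at most $Rm$, all beginning with $f$ and none a prefix of another, has bounded size. In particular, $N(U,Rm)/m$ is bounded.
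\end{lemma}

\begin{proof}
Let $h=\lfloor m/4\rfloor\geq m/8$, and fix a word $g$ of length $h$ and an integer $i\leq h$. We count the factors $gg'$ with $|g'|=i$. By Observation~\ref{obs}(a), boundedly many have an occurrence with fewer than $m$ letters of $U$ on some side. Each of the others lies in factors of length $m$ at $m/2$ or more different offsets. Such a factor, together with the position of $g$ in it, determines $g'$, and there are at most $\beta m(8\alpha+1)$ such pairs. So the count is bounded.

Applying this at most $8R$ times shows that boundedly many factors of length $Rm$ begin with $f$. Also, boundedly many suffixes of $U$ shorter than $Rm$ begin with $f$. Every member of our set is a prefix of one of these words, and no two members are prefixes of the same word.
\end{proof}

We will show that a word of high complexity leads either to a fan or to a long stretch of low complexity. The trees of Lemma~\ref{links} give two cases, according to whether there is a vertex of high degree or a long path. We begin with the first.

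\begin{lemma}\label{star}
There is a constant $n_0$ with the following property. Suppose that a palindrome $Q$ of length $m\geq m_0$ has $n_0$ complete returns in a word $U\in L$, each containing a factor of length $m$ that occurs in none of the others. Then there is a fan.
\end{lemma}

\begin{proof}
We discard returns several times. After each step, the number remaining tends to infinity with $n_0$.

\smallskip\noindent\emph{Step 1.} Split the returns into at most $k$ classes by the letter following their common prefix. Set aside one return outside a largest class, and repeat within that class. This gives returns $Y_1,Y_2,\dots$ and $Y_*$ for which the numbers $\lambda_j=\lcp(Y_j,Y_*)$ strictly increase. Thus $\lcp(Y_i,Y_j)=\lambda_i$ for $i<j$. Discarding $Y_1$, we have $\lambda_j>m$.

\smallskip\noindent\emph{Step 2.} The palindrome $Y_j$ has a factor of length $m$ that is missing from the palindrome $Y_*$, so $\lambda_j<(|Y_j|+m)/2$. Suppose that $\lambda_j>(\frac12+\eps)|Y_j|$. Then $|Y_j|<m/(2\eps)$, and $Y_*$ contains a palindrome of length at least $2\eps m$ centred at position $|Y_j|/2$. This centre determines $Y_j$, so there are boundedly many such $j$ by Observation~\ref{obs}(b). We discard them, which gives (F2).

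\smallskip\noindent\emph{Step 3.} Fix an occurrence of $Y_*$. Reversing $U$ if necessary, we keep at least half of the $Y_j$, all occurring to its left. Let $C_1,\dots,C_t$ be the $t=\lceil\alpha\rceil$ complete returns to $Q$ immediately preceding this occurrence. Keep a long run of consecutive $Y_j$ such that the interval $[\lambda_{\min},\lambda_{\max}]$ spanned by their $\lambda_j$ contains none of the numbers $\lcp(C_i,Y_*)$.

Let $v$ and $v_*$ be the prefixes of $Y_*$ of lengths $\lambda_{\min}$ and $\lambda_{\max}$. The word $v$ contains $Q$ only as a proper prefix. Hence $v\neq v^R$, and each $Y_j$ contains $v^\pm$ exactly twice. Let $P$ be the palindrome spanned by the $v$ at the start of our $Y_*$ and the preceding occurrence of $v^\pm$. Then $P\circ Y_*$ is a factor of $U$, and the prefix $v^R$ of $P$ is the end of a complete return $C$ to $Q$ that begins with $v$. If $C$ is one of $C_1,\dots,C_t$, then $C$ begins with $v_*$. Otherwise, $v^R$ and $v$ are separated by $t$ returns, each of which advances by at least $m/\alpha$. Therefore
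\begin{equation}\label{either}
v_*^R\circ P\circ v_* \text{ is a factor of } U, \quad\text{or}\quad v^R \text{ and } v \text{ do not overlap in } P.
\end{equation}

\smallskip\noindent\emph{Step 4.} Let $G$ be a factor of $W_{ab}$ with period $p$ and $|G|>\max(\alpha,2+\eps)p$. Neither $G$ nor $G^R$ is a factor of $U$, and each of $v$, $v^R$ occurs once in $W_{ab}$. We claim that $G$ contains the first $\lambda_b+1$ letters of $Y_b$ or the last $\lambda_a+1$ letters of $Y_a$.

Suppose not. If $G$ contains at most one of $v$ and $v^R$, then $G$ or $G^R$ is a factor of $Y_a$, $Y_b$, or $P\circ Y_*$. If $G$ contains both, then it is a factor of $v_*^R\circ P\circ v_*$. By~\eqref{either}, $v^R$ and $v$ are then disjoint, and Observation~\ref{obs}(c) gives $|G|<2p$. Each case is a contradiction, and the claim follows.

Write $a\to b$ if some such $G$ contains the first $\lambda_b+1$ letters of $Y_b$. In this case $G$ contains $v$, so $p\geq|v|/\alpha$. Observation~\ref{obs}(c) gives $|G|<2p+|v|$, whence $p<|v|/\eps$. It also shows that $Y_a\circ P$ has a suffix with period $p$ and length more than $(1+\eps)p$.

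Fix $a$. If two periods $p<p'$ arise, then the suffix of $Y_a\circ P$ of length $\lceil\eps p\rceil$ has two occurrences at distance $p'-p$. Since $E(Y_a\circ P)\leq2\alpha$, we get $p'-p\geq\eps p/(2\alpha)$. So boundedly many periods arise. Each period determines the continuation of $Y_a\circ P$, and hence determines $b$. Thus the digraph $\to$ has bounded outdegree, and we may keep an independent set of $2d+1$ returns, relabelled in order. By the claim and the symmetry $W_{ba}=W_{ab}^R$, they satisfy (F3).

\smallskip\noindent\emph{Step 5.} It remains to check (F1). By Lemma~\ref{separate}, the word $P\circ Y_a$ without its first and last letters is rich. Restoring these letters adds the new palindromes $P$ and $Y_a$. Every longer prefix of $X_a$ ends with a palindrome centred on $Y_a$, and $Y_a$ occurs once in $X_a$. So $X_a$ is rich.

A palindrome in $X_a$ that contains $v^\pm$ either equals $P$ or contains $Y_a$, and $Y_a$ does not occur in $X_b$ for $b\neq a$. Any other palindrome common to $X_a$ and $X_b$ lies in $P$ or in both $Y_a$ and $Y_b$. Compatibility now follows from Lemma~\ref{compat}. The system is ordered by Step~1. Finally, every factor of $X_a$ of length at most $m_0$ lies in $P$ or $Y_a$.
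\end{proof}

Call an occurrence of $z$ \emph{first} if $z^\pm$ has no earlier occurrence, and \emph{last} if $z^\pm$ has no later one. A word may move back and forth along a long path in a complicated way. The next lemma removes this motion without creating a square.

\begin{lemma}\label{straight}
Suppose that there is no fan. For all integers $n\geq 1$ and $R\geq 3$ there is a number $\tau$ with the following property. Let $U\in L$, $m\geq m_0$, and $N(U,m)>\tau m$. Then there are $\bar m\in\{m,m+1\}$ and $V\in L$ such that every factor of $V$ of length at most $m$ is a factor of $U$, and $V$ contains disjoint factors $I_1,\dots,I_n$, from left to right, for which
\begin{enumerate}
\item[(a)] $|I_i|\geq R\bar m$, and no palindromic factor of $V$ contains $I_i$;
\item[(b)] $I_i$ begins with a last occurrence, and ends with a first occurrence, of a word of length $\bar m$.
\end{enumerate}
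\end{lemma}

\begin{proof}
We first find a set $Z=\{z_0,\dots,z_{2n}\}$ of words of length $\bar m$ whose tree is the path $z_0z_1\cdots z_{2n}$ and whose links have length at least $R\bar m$.

Consider the tree on all factors of length $m$, taken up to reversal. It has more than $\tau m/2$ vertices. If it has a path with $4nRm$ edges, take every $(2Rm)$th vertex. Otherwise it has at least $\tau/(8nR)$ leaves. For all but at most two leaves $z$, the walk enters $z$ from its neighbour and then returns to that neighbour. This excursion spans a palindrome whose central factor of length $m$ or $m+1$ begins with $z^\pm$. So $U$ has many distinct palindromes of one length $\bar m\in\{m,m+1\}$.

Consider the tree on these palindromes. A complete return to a vertex $Q$ contains at most one neighbour of $Q$, and all but at most two neighbours occur in such returns. By Lemma~\ref{star}, every degree is less than $n_0+2$. So for large $\tau$ there is a long path, and we take every $\lceil2\alpha R\rceil$th vertex. The links are long enough by Observation~\ref{obs}(b).

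Reversing the labels if necessary, pass to a factor of $U$ whose walk goes from $z_0$ to $z_{2n}$. Let $I$ be the link from $z_{i-1}$ to $z_i$. Its occurrences and those of $I^R$ are exactly the traversals of this edge. Let $xI$ be the prefix ending with the first traversal, and let $Iy$ be the suffix beginning with the last. We replace our word by $xIy$, which is rich by Lemma~\ref{separate}.

In $xIy$, the initial $z_{i-1}^\pm$ of $I$ is a last occurrence and the final $z_i^\pm$ is a first occurrence. By Observation~\ref{obs}(c), a factor with period $p$ containing $I$ has length less than $2p+2\bar m-|I|\leq2p$. Every other factor lies in $xI$ or $Iy$. So $xIy\in L$, and it has no new factors of length at most $m$. Its walk is obtained by deleting a closed subwalk.

Doing this for each edge in turn, we obtain a word $V$ that traverses every edge exactly once. The reversal of a link no longer occurs, so no palindrome contains a link. Take alternate links as $I_1,\dots,I_n$.
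\end{proof}

A \emph{window} is a pair $(U,m)$ with $U\in L$ and $m\geq m_0$. Its \emph{size} is $|U|/m$, and its \emph{density} is $N(U,m)/m$. For an integer $D\geq1$, a window $(V,l)$ is a \emph{$D$-descendant} of $(U,m)$ if it has size at least $D$, $l\geq Dm$, and every factor of $V$ of length at most $Dm$ is a factor of $U$. This relation is transitive. Put $\kappa=\lceil1/\eps\rceil$. The point of the next lemma is that the final density does not depend on $\beta$ or $D$.

\begin{lemma}\label{descent}
Suppose that there is no fan. For all $\beta$ and $D$ there is a number $\tau$ with the following property. If $(U,m)$ has density at most $\beta$, and $N(U,m')>\tau m'$ for some $m'\geq3Dm$, then $(U,m)$ has a $D$-descendant of density at most $6(\kappa+1)$.
\end{lemma}

\begin{proof}
Suppose that there is no such descendant. Apply Lemma~\ref{straight} at length $m'$, with $R=2D+\kappa+3$ and $n$ large, to obtain $V$ and $\bar m$. The $j$th \emph{segment} of $V$ runs from the start of $I_{5j-4}$ to the end of $I_{5j}$.

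\smallskip\noindent\emph{Searching a segment.} We maintain a position $e$ and a length $l\geq Dm$ such that the factor $z$ of length $l$ ending at $e$ is a first occurrence. Initially $e$ is the end of $I_{5j-2}$ and $l=\bar m$. Let $u$ be the factor of length $(\kappa+1)l$ ending at $e$. Since $z$ is first, so is $u$, and $u\neq u^R$. Put $l'=\lfloor l/2\rfloor$.
\begin{itemize}
\item If $u^\pm$ has another occurrence in $V$, the search \emph{succeeds}.
\item Otherwise, if $l'<Dm$, the search \emph{fails}.
\item Otherwise, we move to a first occurrence of length $l'$ ending in $(e,e+Dl]$, and continue.
\end{itemize}
The last move is always possible. If it were not, every factor of length $l'$ between $e$ and $e+Dl$ would, up to reversal, also occur before $e$. By Lemma~\ref{separate}, it would occur in $u$ up to reversal. This stretch of $V$ would then have at most $2|u|\leq6(\kappa+1)l'$ factors of length $l'$, giving the descendant that we excluded.

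The position $e$ advances by at most $2D\bar m$ in total, so it never passes the end of $I_{5j-1}$. We also run the mirror image of this search, leftwards from the start of $I_{5j-2}$. By Lemma~\ref{straight}(a), a palindrome containing a word $u$ from either search lies strictly inside the segment.

A failed rightward search ends at a first occurrence of length less than $2Dm$. The $Dm$ factors of length $3Dm$ ending at $e,\dots,e+Dm-1$ contain it, so each is the leftmost occurrence of a factor of $U$. Leftward failures are symmetric. Hence at most $2N(U,3Dm)/(Dm)$ searches fail, and this number is bounded by Lemma~\ref{growth}.

For large $n$, the Erd\H{o}s--Szekeres theorem gives $\kappa+2d+2$ segments of monotone lengths in which both searches succeed. Reversing $V$ if necessary, we assume that the lengths are nonincreasing. We will build a fan from the first and the last $2d+1$ of these segments.

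\smallskip\noindent\emph{Building the fan.} The leftward search in the first segment ends at a word $v$ that begins with a last occurrence $z$, where $|v|=(\kappa+1)|z|$. Let $P$ be the palindrome spanned by $v$ and the preceding occurrence of $v^\pm$.

In the last $2d+1$ segments, the rightward searches end at first occurrences $z_0,\dots,z_{2d}$. Let $u_a$ be the \emph{longest} factor ending with this occurrence of $z_a$ whose reversal occurs in $V$. Then $|u_a|\geq(\kappa+1)|z_a|$, and $u_a$ is a first occurrence and is not a palindrome. Let $P_a$ be the palindrome spanned by $u_a$ and the next occurrence of $u_a^\pm$, and let $c_a$ be the letter before it. By the maximality of $u_a$,
\begin{equation}\label{maximal}
c_aP_ac_a \text{ is not a factor of } V.
\end{equation}
Let $V_a=x_aP_a$ be the factor from the start of $P$ to the end of $P_a$, and put $X_a=x_aP_ax_a^R$. A factor of $X_a$ that does not lie in $V_a$ or $V_a^R$ contains $c_aP_ac_a$. In particular, $X_a$ has no factor in $\mathcal F$.

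As $z_a$ is first and $X_a$ is a palindrome, all occurrences of $u_a^\pm$ in $X_a$ lie in $P_a$. So $u_a$ and $u_a^R$ each occur once in $X_a$. As $z$ is last and does not contain $z_a^\pm$, we have $X_a=P\circ Y_a\circ P$, where $Y_a$ contains $z^\pm$, and hence $v^\pm$, only at its two ends.

Each prefix of $X_a$ longer than $V_a$ ends with a palindrome containing $u_a$, so $X_a$ is rich. For $a<b$, the longest common prefix of $X_a$ and $X_b$ is $V_a$, by~\eqref{maximal}. So the system is ordered, and $\lcp(Y_a,Y_b)=(|Y_a|+|P_a|)/2$. The $\kappa$ unused segments give $|Y_b|>|Y_a|\geq\kappa|P_a|$, and (F2) follows.

Suppose that a palindrome $s$ occurs in $X_a$ and $X_b$, where $a<b$, but not in $V_a$. Then $s$ contains $c_aP_ac_a$, and it is centred there because $u_a$ and $u_a^R$ occur only once. By~\eqref{maximal}, $s$ is not a factor of $V$, so in the same way it is centred on $c_bP_bc_b$. Now $P_a\neq P_b$, since $z_b$ is first. The longer of the two therefore contains $c_aP_ac_a$ or $c_bP_bc_b$, contradicting~\eqref{maximal}. This proves (F1).

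Finally, let $G$ be a factor of $X_a$ with period $p$ that contains $u_a$. Since $z_a$ is first, $p>\kappa|z_a|$. As $u_a$ does not recur to the right and $z_a$ does not recur to the left, Observation~\ref{obs}(c) gives $|G|<2p+|z_a|\leq(2+\eps)p$. Hence $E(X_a)\leq\max(\alpha,2+\eps)$. The same argument, using $z$, applies to the factors of $W_{ab}$ that contain $v$ or $v^R$. The other factors of $W_{ab}$ lie in $X_a$ or $X_b$. This proves (F3), so there is a fan, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Suppose that $L$ is infinite and that there is no fan. We claim that there is a set $\mathcal T$ of windows, with a common bound on their densities, such that
\begin{enumerate}
\item[(i)] $\mathcal T$ contains windows of arbitrarily large size;
\item[(ii)] if $(U,m)\in\mathcal T$ and $V$ is a factor of $U$, then $(V,m)\in\mathcal T$;
\item[(iii)] for every $D$, all sufficiently large windows in $\mathcal T$ have a $D$-descendant in $\mathcal T$.
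\end{enumerate}
Suppose first that, for some $\tau$, there are arbitrarily large windows $(U,m)$ with $N(U,l)\leq\tau l$ for all $l\geq m$. Take $\mathcal T$ to be the set of all windows with this property; for (iii), use $(U,Dm)$. Otherwise, take $\mathcal T$ to be the set of windows of density at most $\max(6(\kappa+1),k^{m_0})$, which includes every $(U,m_0)$. Given $D$ and $\tau$, if $(U,m)$ is large, then so is $(U,3Dm)$, and hence $N(U,m')>\tau m'$ for some $m'\geq 3Dm$. So (iii) follows from Lemma~\ref{descent}.

Call $\beta$ \emph{achievable} if (iii) still holds when the descendant is required to have density at most $\beta$. Achievable numbers exist and are positive. Put $\gamma=1/(10\alpha)$, and choose an achievable $\beta$ such that $\beta-\gamma$ is not achievable. Then there are $D_1$ and arbitrarily large windows $(U_0,l_0)\in\mathcal T$ with no $D_1$-descendant in $\mathcal T$ of density at most $\beta-\gamma$.

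Put $K=4D_1$, which determines $M$ and $\eta$, and take an integer $D\geq\max(4MK,\beta+5)$. For any $J$, starting from a large enough $(U_0,l_0)$, we obtain windows $(U_1,l_1),\dots,(U_J,l_J)$ in $\mathcal T$ of density at most $\beta$, each a $D$-descendant of the one before. If $V$ is a factor of $U_i$ of length $D_1l_i$, where $i\geq 1$, then $(V,l_i)$ is a $D_1$-descendant of $(U_0,l_0)$. So $V$ lacks fewer than $\gamma l_i$ of the factors of $U_i$ of length $l_i$.

Even after $l_i$ letters are removed from each end of $U_i$, some factor of length $l_i$ occurs twice. By Lemma~\ref{links}(a), this part of $U_i$ contains a palindrome longer than $l_i$, and so a palindrome $Q_i$ with $l_i/4\leq|Q_i|\leq l_i/2$. This occurrence of $Q_i$ lies in factors of length $l_i$ at $l_i/2$ or more offsets, and each such factor contains $Q_i$ at most $5\alpha$ times. Hence at least $\gamma l_i$ distinct factors of length $l_i$ contain $Q_i$. It follows that every $V$ as above contains $Q_i$. Thus $U_i$ is $K$-regular for $Q_i$.

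By Lemma~\ref{growth}, the number of complete returns to $Q_i$ in $U_i$ is bounded independently of $J$. The numbers $|\psi_i(a)|/|Q_i|$ lie in $[1/\alpha,K]$. For large $J$, the pigeonhole principle therefore gives $i<j$ satisfying (M1), (M2), and (M3). Our choice of $D$ gives (M4).
\end{proof}

\section{The repetition threshold}

We now turn each configuration into an infinite word. We begin by showing that, for a compatible return system, the richness of $\Psi(y)$ depends only on $y$ and the clusters.

Let $C\subseteq A$. Call $y\in A^*$ \emph{$C$-rich} if the following holds for each prefix $wc$ of $y$ such that $c\in C$ and $w$ contains a letter of $C$: for some palindrome $H$, possibly empty, there is exactly one occurrence in $wc$ of a word from $CHC$, and it is a suffix.

\begin{lemma}\label{transfer}
For a compatible return system, $\Psi(y)$ is rich if and only if $y$ is $C$-rich for every cluster $C$.
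\end{lemma}

\begin{proof}
The word $\Psi(y)$ consists of blocks $X_a$ overlapping in copies of $Q$, and it has no other occurrence of $Q$. A prefix longer than $Q$ has the form $\pi=\psi(w)r$, where $wc$ is a prefix of $y$ and $r=Qt$ is a prefix of $X_c$ with $t$ nonempty. Let $C$ be the cluster defined by $r$, and let $s$ be the longest palindromic suffix of $r$. Then $s$ occurs once in $r$. By compatibility, $s$ occurs in $X_b$ if and only if $b\in C$. Any occurrence of a factor of $X_c$ lies within a single block, since it has no internal $Q$.

If $w$ has no letter of $C$, then $s$ occurs once in $\pi$. Otherwise, $s$ and all shorter palindromic suffixes are repeated. A longer palindromic suffix of $\pi$ is longer than $r$, so it begins with $r^R$, which must be the end of a block $X_b$ with $b\in C$. Hence the longer palindromic suffixes are exactly the words $t^R\Psi(H)t$, where $H$ is a palindromic suffix of $w$ preceded by a letter of $C$. The occurrences of $t^R\Psi(H)t$ in $\pi$ correspond bijectively to the occurrences of words from $CHC$ in $wc$. Every cluster containing $c$ arises from some $r$, so the richness criterion gives the result.
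\end{proof}

For fans we need a word that can be substituted into any compatible ordered system. Define $\sigma$ on $\Sigma_{2d}$ by
\[
\sigma(0)=010,\qquad \sigma(d)=d(d+1)d,\qquad \sigma(i)=(i+1)\bmod 2d\quad\text{otherwise.}
\]
This morphism is primitive; let $\mathbf y=\sigma^\omega(0)$. For $j\in\Sigma_{2d-1}$, put
\[
\zeta(j)=0\,\sigma^j(1),\qquad
\varphi(j)=\begin{cases}0(j+1),&\text{if } j<2d-2;\\ 0jj,&\text{if } j=2d-2.\end{cases}
\]
Here $\varphi$ is the morphism of~\cite{DKP24}. We have $\sigma^j(1)=j+1$ for $j\leq d-1$, and $\sigma^{j+1}(1)=\sigma^j(1)\,((j+2)\bmod 2d)\,\sigma^j(1)$ for $d-1\leq j\leq 2d-2$. It follows that $\sigma\zeta=\zeta\varphi$, and so $\zeta(\varphi^n(0))=\sigma^n(01)$ for all $n$.

\begin{lemma}\label{compose}
Consider a compatible ordered return system on $A$. Let $\theta$ and the letter $x$ be one of the following:
\begin{enumerate}
\item[(a)] $x\in A$ is arbitrary, and $\theta(j)=xj$ for $j\in A\setminus\{x\}$;
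\item[(b)] $x=0$, and either $A=\Sigma_{2d}$ and $\theta=\zeta$, or $A=\Sigma_{2d-1}$ and $\theta=\varphi$.
\end{enumerate}
Then $\Psi(x)$ and the words $\Psi(\theta(j)x)$ form a compatible ordered return system, with morphism $\psi\theta$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{compat} and~\ref{transfer}, richness and compatibility follow if $\theta(j)\theta(i)x$ is $C$-rich whenever $i<j$ and $C$ is a singleton or an upper interval. For each prefix $wc$ as in the definition, we name a suitable $H$.

(a) The word is $xjxix$. If $c=x$, take the previous letter as $H$. If $c=i$ and $j\in C$, take $H=x$. In the remaining cases, take $H$ empty. The new clusters are singletons and sets $C\setminus\{x\}$, so the new system is ordered.

(b) Write $\theta(j)=0T_j$. The sequence $T_0,T_1,\dots$ begins with single letters $1,2,\dots,g$. Each later term has the form $TeT$, where $T$ is the previous term and $e$ is the next unused letter (for $\zeta$) or is empty (for $\varphi$). Our word is $0T_j0T_i0$.
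\begin{itemize}
\item Suppose that $c$ lies in $T_j$. The largest letter $e$ of $w$ occurs once in $w$. If $c<e$, then $wc$ ends with $cHc$, where $H$ is centred on $e$. Otherwise $w=0w'$ for a palindrome $w'$. If $0\in C$, take $H=w'$. If $0\notin C$, then $e\in C$, and we take for $H$ the part of $w'$ after $e$. Either $wc=0ec$, or the only other occurrence of $H$ is preceded by $0$.
\item If $c$ is the middle $0$, take $H=T_j$.
\item If $c$ lies in $T_i$ and $T_i$ is a prefix of $T_j$, then $wc$ ends with $cHc$, where $H$ is centred on the middle $0$.
\item If $c$ lies in $T_i$ and $T_i$ is not a prefix of $T_j$, then $T_i=c$ is smaller than every letter of $T_j$, and $C$ is an upper interval. Take $H=0$.
\item If $c$ is the final $0$, take $H=T_i0T_i$ when $C=A$ and $T_i$ is a prefix of $T_j$. Take $H=T_i$ otherwise.
\end{itemize}
A new cluster consists of those $j$ for which $0T_j0$ begins with a fixed nonempty word $w$ followed by a letter of a fixed old cluster. If $w=0$, the letters following $w$ are $1,2,\dots,g,g,\dots,g$, in order of $j$. If $w$ is longer, the indices $j$ for which $0T_j0$ properly extends $w$ form a singleton or an upper interval. The least of them may continue with $0$, and the others continue with a common nonzero letter. In both cases the new cluster is a singleton or an upper interval.
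\end{proof}

\begin{lemma}\label{standard}
If a factor $G$ of $\mathbf y$ has period $q$ and $|G|\geq2q$, then $q\geq2^{d-1}$ and $|G|\leq(2+\eps/3)q$.
\end{lemma}

\begin{proof}
By induction on the iterates of $\sigma$, adjacent letters of $\mathbf y$ are either $0$ and one of $1,\dots,d$, or $d$ and one of $d+1,\dots,2d-1$. Call the letters below $d$ \emph{low}, and the others \emph{high}. The word $\sigma^{d-1}(a)$ is a Zimin word, that is, it is built from a letter by repeating the step $T\mapsto TeT$ with new letters $e$. So it is square-free. It consists of high letters if $1\leq a\leq d$ and of low letters otherwise, and it has length $2^d-1$ if $a\in\{0,d\}$.

Thus $\mathbf y=\sigma^{d-1}(\mathbf y)$ is a product of square-free blocks, alternately low and high, and one of any two consecutive blocks has length $2^d-1$. A square has both low and high letters, so it changes between them at least three times and contains two whole consecutive blocks. Hence $q\geq2^{d-1}$.

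A position is a cut of the factorization $\mathbf y=\sigma(\mathbf y)$ exactly when neither adjacent letter is $1$ or $d+1$. So deleting at most three letters from each end of $G_0=G$ leaves $\sigma(G_1)$, where $G_1$ has a period $q_1$ and the image of one period has length $q_0=q$. Repeat this as long as $|G_n|\geq2q_n$, and let $n$ be the last index for which that inequality holds.

Put $\ell_i=|\sigma^i(0)|=|\sigma^i(d)|$. Then $\ell_i\geq|\sigma^i(a)|$ for all $a$, and $\ell_{i+1}\geq2\ell_i$. Since $|\sigma^{n+1}(G_{n+1})|<2q$, we get
\[
|G|<2q+6(\ell_0+\dots+\ell_n)\leq2q+12\ell_n.
\]
One of any two adjacent letters is $0$ or $d$, so $q\geq\lfloor q_n/2\rfloor\ell_n\geq2^{d-2}\ell_n$. Finally, $48/2^d\leq\eps/3$.
\end{proof}

\begin{proposition}\label{fanword}
If there is a fan, then there is a primitive morphic rich word $z$ with no factor in $\mathcal F$ and with $E(z)\leq\max(\alpha,2+7\eps)$.
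\end{proposition}

\begin{proof}
Let $Y_S$ be a longest of the $Y_a$, and identify the other $2d$ indices, in order, with $\Sigma_{2d}$. Let $\mathbf b=b_1b_2\cdots$ be the image of $\mathbf y$ under $\theta:a\mapsto Sa$, and let $z=\psi(\mathbf b)$. Repeated use of Lemma~\ref{compose} shows that $\psi\theta\zeta\varphi^n(0)=\psi\theta\sigma^n(01)$ is rich for every $n$. So $z$ is rich. Its factors of length at most $m_0$ lie in the words $X_a$.

We have $z=P\circ Y_{b_1}\circ P\circ Y_{b_2}\circ\cdots$ and $|\psi(a)|=|Y_a|+|P|-2|v|$. Let $G$ be a factor with period $p$. Since $z$ is recurrent, we may take an occurrence of $G$ as far from the start as we like. If $G$ contains no whole block $Y_{b_i}$, then it lies in some $W_{ab}$, and (F3) applies. So suppose that $G$ contains the block $Y_{b_i}$. We show that $(1-2\eps)|G|\leq(2+\eps)p$, which gives $|G|\leq(2+7\eps)p$.

Suppose that $G$ has fewer than $p$ letters after the prefix $v$ of this block, and fewer than $p$ letters before its suffix $v^R$. Then (F2) gives $|G|<2p+2|v|-|Y_{b_i}|\leq2p+2\eps|G|$.

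Otherwise, by symmetry, we may assume that this $v$ recurs in $G$ at distance $p$ to the right. As $v$ occurs only at the start of a block $Y_{b_j}$, we have $p=|\psi(b_i\cdots b_{i+q-1})|$ for some $q$. Extend $b_i\cdots b_{i+q-1}$ to a maximal factor $B=b_f\cdots b_g$ with period $q$, and put $c=b_{g+1-q}$ and $c'=b_{f-1+q}$. We may assume that $G$ is maximal with period $p$. Then $G$ consists of $\Psi(B)$ with $\lcp(Y_c,Y_{b_{g+1}})-|v|$ more letters on the right and $\lcp(Y_{c'},Y_{b_{f-1}})-|v|$ more on the left. Both $Y_c$ and $Y_{c'}$ are factors of $G$, so (F2) gives
\[
|G|\leq|\psi(B)|+\tfrac12\bigl(|\psi(c)|+|\psi(c')|\bigr)+2\eps|G|.
\]

If $|B|<2q$, then the first $q$ and last $q$ letters of $B$ overlap in a word that begins with $c$ and ends with $c'$. So $|\psi(B)|\leq2p-\max(|\psi(c)|,|\psi(c')|)$, and we are done.

If $|B|\geq2q$, then $q$ is even, because $S$ alternates with the other letters. Lemma~\ref{standard} gives $q\geq2^d$ and $|B|\leq(2+\eps/3)q+1$. Since $p\geq\frac q2|\psi(S)|$, we obtain
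\[
(1-2\eps)|G|\leq2p+(\eps q/3+2)|\psi(S)|\leq(2+2\eps/3+4/q)p\leq(2+\eps)p.\qedhere
\]
\end{proof}

\begin{proposition}\label{pairword}
If there is a matched pair, then there is a primitive morphic rich word $z$ with no factor in $\mathcal F$ and with $E(z)\leq\alpha+\eps$.
\end{proposition}

\begin{proof}
For every letter $a$ we have $|Q|/\alpha\leq|\psi(a)|\leq K|Q|$, and likewise for $\psi'$ and $Q'$. By (M4), the word $Q$ occurs in every factor of $U'$ of length $K|Q|$, and its complete returns in $U'$ are among the $X_a$. Cutting at the first and last occurrences of $Q$ in $Q'$, write $Q'=t^R\Psi(q)t$ with $|t|\leq K|Q|$. Cutting each $X'_a$ in the same way gives a morphism $\rho:A^*\to A^*$ such that $\rho(a)q$ begins with $q$ and
\begin{equation}\label{rho}
\Psi'(y)=t^R\Psi(\rho(y)q)\,t\qquad\text{for all } y\in A^*.
\end{equation}

In particular, $|\psi\rho(a)|=|\psi'(a)|$, so $|\rho(a)|\geq4\alpha K$ by (M4). Let $q_0$ be the longest prefix of $q$ with $|\psi(q_0)|\leq|Q'|/\alpha$. It is a prefix of every $\rho(a)$, and (M4) gives $|\psi(q_0)|\geq|Q'|/(2\alpha)$. Let $a_0$ be its first letter, and put $\mathbf x=\rho^\omega(a_0)$ and $z=\psi(\mathbf x)$. Every $\rho(a)$ contains $a_0$, so $\rho$ is primitive on the letters of $\mathbf x$. The factors of $z$ of length at most $m_0$ lie in the words $X_a$, so they are not in $\mathcal F$.

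\smallskip\noindent\emph{Richness.} If $\Psi(y)$ is rich, then $\Psi'(y)$ is rich by (M1) and Lemma~\ref{transfer}. Then $\Psi(\rho(y))$ is rich by~\eqref{rho}. Starting from $y=a_0$, we see that $z$ is rich.

\smallskip\noindent\emph{Short factors.} Let $g'$ be a factor of $u$ of length at most $M$, and let $g$ be a factor of $\rho(g')$ of length at most $M$. By (M2) and~\eqref{rho}, the word $\Psi(g)$ is a factor of $U'$. By (M4) it is a factor of $U$, so $g$ is a factor of $u$. By induction on the iterates of $\rho$, every factor $g$ of $\mathbf x$ of length at most $M$ is a factor of $u$ and of $u'$. For such $g$,
\begin{equation}\label{old}
E(\psi(g))\leq\alpha\qquad\text{and}\qquad E(\psi\rho(g))\leq\alpha.
\end{equation}

\smallskip\noindent\emph{Lengths.} Put $w_n(y)=|\psi\rho^n(y)|$. Let $\omega_n$ be the ratio of the largest to the smallest of the numbers $w_n(a)/w_0(a)$, $a\in A$. We bound $\omega_n$ by Doeblin's contraction argument. We have
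\[
\frac{w_{n+1}(a)}{w_0(a)}=\frac{w_1(a)}{w_0(a)}\cdot\frac{w_n(\rho(a))}{w_0(\rho(a))}.
\]
The last factor is a weighted average of the numbers $w_n(b)/w_0(b)$. The common prefix $q_0$ carries a share at least $c=1/(2\alpha K)$ of the weight. With (M3), this gives
\[
\omega_{n+1}\leq(1+\eta)\bigl(c+(1-c)\omega_n\bigr).
\]
Since $\omega_0=1$ and $\eta=c\eps/(4\alpha)$, induction gives $\omega_n\leq1+\eps/(2\alpha)\leq2$ for all $n$. Putting $\mu_n=\max_aw_n(a)$, we deduce that
\[
w_n(a)\geq\frac{\mu_n}{2\alpha K},\qquad\mu_{n+1}\geq2\mu_n,\qquad w_n(q)\leq2\alpha\mu_{n+1}.
\]
The last inequality uses $w_0(q)\leq|Q'|\leq\alpha w_0(\rho(a))$.

\smallskip\noindent\emph{Repetitions.} Suppose that $E(z)>\alpha+\eps$. Then $z$ has a factor $G$ with period $p$ and $(\alpha+\eps)p<|G|\leq2\alpha p$. Let $n\geq 0$ be least with $p<16\alpha\mu_n/\eps$. In the factorization $z=\psi\rho^n(\mathbf x)$, the word $G$ lies in the image of a factor $g$ with $|g|\leq64\alpha^3K/\eps+2\leq M$. By~\eqref{old}, $n\geq1$, and so $8\alpha\mu_{n-1}\leq\eps p/2$.

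We pull $G$ back one level at a time. The cuts of $z=\psi(\mathbf x)$ are the starts of the occurrences of $Q$. So removing at most $2\mu_0+|Q|\leq4\alpha\mu_0$ letters from the ends of $G$ leaves $\psi(G_0)$, where $G_0$ is a prefix of $r_0^\omega$ for a word $r_0$ with $w_0(r_0)=p$.

By~\eqref{rho}, the cuts of $\mathbf x=\rho(\mathbf x)$ correspond to the occurrences of $Q'$ in $\psi'(\mathbf x)=t^Rz$. Whether a position of $\mathbf x$ is such a cut is therefore determined by the letter before it and the $|q|+1$ letters after it. Moreover, every cut is followed by $q$, and $\rho$ is injective on letters. So from $G_j$ we may remove end pieces of total $w_j$-weight at most
\[
2\mu_{j+1}+2\mu_j+w_j(q)\leq4\alpha\mu_{j+1},
\]
leaving $\rho(G_{j+1})$, where $G_{j+1}$ is a prefix of $r_{j+1}^\omega$ and $w_{j+1}(r_{j+1})=p$. Down to $G_{n-1}$, the total loss is at most $8\alpha\mu_{n-1}\leq\eps p/2$, so more than a full period survives at each step.

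The word $G_{n-1}$ is a factor of $\rho(g)$. By~\eqref{old}, $w_0(G_{n-1})\leq\alpha w_0(r_{n-1})$. Therefore
\[
|G|\leq w_{n-1}(G_{n-1})+\eps p/2\leq\omega_{n-1}\alpha p+\eps p/2\leq(\alpha+\eps)p,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{morphic}]
Take $\alpha=E(w)$, which is at least $2$ because every infinite rich word contains a square~\cite{PS13}. Take $\eps=\min(\delta/7,1/10)$. Let $\mathcal F$ consist of the words $f$ of length $n$ such that $f^\pm$ does not occur in $w$. Then $L$ contains every factor of $w$, so it is infinite. Apply Theorem~\ref{structure} and Propositions~\ref{fanword} and~\ref{pairword}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
The first statement follows from Theorem~\ref{morphic}. For the second, take $\mathcal F=\emptyset$ and $m_0=8$, and let $\alpha$ and $\eps$ be rational. Run two searches in parallel. The first looks for a length at which $L$ has no words. The second looks for a fan or a matched pair; these are finite objects whose defining conditions can be checked.

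By Theorem~\ref{structure}, one of the searches halts. If the first halts, then $\RRT(k)\geq\alpha$. If the second halts, then $\RRT(k)\leq\alpha+7\eps$ by Propositions~\ref{fanword} and~\ref{pairword}.

Choose $\eps\leq\min(\delta/8,1/10)$ with $1/\eps$ an integer, and do this for $\alpha=2,2+\eps,\dots,3$. For $\alpha=3$ the first search never halts, since $L$ is infinite~\cite{BS19}. Let $\alpha$ be the least value for which the second search halts first. As $\RRT(k)\geq2$, we have $\RRT(k)\in[\alpha-\eps,\alpha+7\eps]$.
\end{proof}

\section{Future Prospects}

We have not estimated the running time of our algorithm, and the search as described is far too large to carry out. It would be interesting to know whether $\RRT(k)$ can be approximated in time polynomial in $1/\delta$ for each fixed $k$.

It also remains open whether $\RRT(k)$ is always algebraic, and whether it is always attained by a morphic word. Fans already give an exact answer. If a fan exists for $\alpha=\RRT(k)>2+7\eps$, then the word of Proposition~\ref{fanword} attains the threshold. Its critical exponent is that of one of the finite words $W_{ab}$, so the threshold is then rational. The only loss of exponent comes from matched pairs, so it is these that must be understood better.

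\end{document}
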